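\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakj}{\mathfrak{j}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\arc}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{A direct proof of the tight grading formula}
\author{Claude}
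\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burcroff, Lee, and Mou expressed the wall-functions of rank-2 generalized cluster scattering diagrams as weighted counts of tight gradings on maximal Dyck paths. We give a short proof of their formula from the definitions. It uses no cluster algebras, greedy bases, broken lines, or theta functions, and it treats arbitrary power series at once. We also give a short deduction of their second main theorem, the positivity of generalized cluster scattering diagrams of any rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Scattering diagrams} were introduced by Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS} as a tool in mirror symmetry. Their wall-functions encode Gromov--Witten invariants \cite{GPS}, and Gross--Hacking--Keel--Kontsevich \cite{GHKK} derived the positivity of cluster variables from the positivity of these functions. The basic case is determined by two power series $P_1(x)$ and $P_2(y)$. The product of the two associated torus automorphisms can be rewritten uniquely as a product ordered by slope, and the factor of slope $b/a$ carries a wall-function $f_{(a,b)}$.

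Another approach to positivity goes through lattice paths. Building on Lee--Schiffler \cite{LS}, Lee, Li, and Zelevinsky \cite{LLZ} expanded the rank-2 \emph{greedy basis} in compatible pairs on a maximal Dyck path. Rupel \cite{Rup} extended this to the generalized cluster algebras of Chekhov--Shapiro \cite{CS} by means of \emph{compatible gradings}. Burcroff, Lee, and Mou \cite{BLM1} joined the two approaches. They singled out the \emph{tight} gradings and discovered the following formula.

\begin{thm}[\cite{BLM1}; Theorem \ref{thm:first}, Corollary \ref{cor:bounded}]\label{thm:intro1}
For arbitrary $P_1$ and $P_2$, the coefficient of $x^{ka}y^{kb}$ in $f_{(a,b)}$ is the total weight of the tight gradings on the maximal Dyck path $\calP(m,n)$, for any $m\geq ka$ and $n\geq kb$ with $an-bm=\pm1$.
\end{thm}

The argument outlined in \cite{BLM1} constructs a generalized greedy basis, expands it in compatible gradings, and identifies it with the theta basis following \cite{CGM}. It then compares tight gradings with certain broken lines, and finally passes from polynomials to power series. The sequel \cite{BLM2}, which is the closest earlier work, completes this argument and gives a second proof that avoids the mutation invariance of the diagram. A property of broken lines, called one-bending, remains an ingredient there.\footnote{Our account of the second proof follows the introductions of \cite{BLM2} and \cite{BLMMR}. We have not compared it with ours line by line, and we claim no priority for the individual lemmas below.}

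We work directly with the ordered product. Let $V$ count the compatible gradings whose horizontal values lie in the shadow of the vertical edges, and let $H$ be its mirror image. Values outside a shadow can be chosen freely, and this says exactly that the product of the two initial automorphisms carries $V$ to $H$. An inequality for Dyck paths places $V$ on one side of the line $\R(a,b)$ and $H$ on the other. Only the factor of slope $b/a$ can then change the terms on that line, and comparing these terms gives the formula. The proof involves no recursion and quotes nothing beyond the existence of the ordered product.

The nesting of shadows and the freedom outside them go back to \cite{LLZ,Rup}, and our inequality is a relative of the support bounds proved there. Sorting gradings by their part outside the shadow, and the choice of $(m,n)$, come from \cite{BLM1}. Our contribution is to insert these facts directly into the ordered product.

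We also give a short proof of the other main theorem of \cite{BLM1}.

\begin{thm}[\cite{BLM1}; Theorem \ref{thm:second}]\label{thm:intro2}
A generalized cluster scattering diagram of any rank is equivalent to one in which every coefficient of every wall-function is a polynomial in the initial coefficients with nonnegative integer coefficients.
\end{thm}

In \cite{BLM1,BLM2} this is deduced from Theorem \ref{thm:intro1} by perturbing walls and running an order-by-order construction modeled on \cite[Appendix C]{GHKK}. We replace the perturbation by sorting a word. This is Nakanishi's ordering algorithm \cite[Algorithm III.5.7]{Nak}, with Theorem \ref{thm:intro1} in place of the pentagon relation. We then compare two diagrams along the attractor flow of \cite{KSwcs,AB}, so that parallel joints never occur. Laurent positivity and strong positivity for generalized cluster algebras follow from Theorem \ref{thm:intro2} as in \cite[Section 6]{BLM1}; we do not repeat that deduction.

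Section \ref{sec:tight} treats tight gradings. The first main theorem is stated in Section \ref{sec:first} and proved in Section \ref{sec:proof}. Sections \ref{sec:sd} and \ref{sec:second} concern higher rank and are not needed for Theorem \ref{thm:intro1}. Throughout, $\N=\Z_{\geq0}$ and $\Bbbk$ is a field of characteristic zero.

\section{Tight gradings}\label{sec:tight}

We recall the definitions and prove the three facts about them that we need.

\subsection{Maximal Dyck paths}

Fix positive integers $m$ and $n$. The \emph{maximal Dyck path} $\calP(m,n)$ is the highest path of unit east and north steps from $(0,0)$ to $(m,n)$ that never passes strictly above the diagonal. Let $E_1$ be its set of $m$ horizontal edges, $E_2$ its set of $n$ vertical edges, and $E=E_1\cup E_2$. For $C\subseteq E$ put $C_i=C\cap E_i$.

We identify the two endpoints, so that the path becomes a cycle. The subpath $\arc{ee'}$ runs forward from the edge $e$ to the edge $e'$, contains both, and repeats no edge.

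The reflection $(i,j)\mapsto(n-j,m-i)$ carries $\calP(m,n)$ to $\calP(n,m)$. It reverses the direction of travel and exchanges horizontal and vertical edges. Each statement below therefore has a \emph{mirror} version.

\begin{lem}\label{lem:path}
If a subpath $C$ begins with a horizontal edge, then $m(|C_2|-1)<n|C_1|$.
\end{lem}

\begin{proof}
Repeat $\calP(m,n)$ periodically in the plane, and let $C$ start at $(i,j)$. Then $m(j+1)>ni$, since otherwise the maximal path would step north from $(i,j)$. The endpoint of $C$ is weakly below the diagonal, so $m(j+|C_2|)\leq n(i+|C_1|)$. Subtract the first inequality from the second.
\end{proof}

\subsection{Compatible gradings}

A \emph{grading} is a function $\omega\colon E\to\N$. Write $\omega(C)=\sum_{e\in C}\omega(e)$, and let $S_i$ be the set of edges in $E_i$ with positive value.

\begin{defn}[\cite{LLZ,Rup}]\label{def:compatible}
A grading is \emph{compatible} if, for all $u\in E_1$ and $v\in E_2$, some edge $e$ of $\arc{uv}$ satisfies
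\[
e\neq v\ \text{ and }\ |(\arc{ue})_2|=\omega((\arc{ue})_1),
\qquad\text{or}\qquad
e\neq u\ \text{ and }\ |(\arc{ev})_1|=\omega((\arc{ev})_2).
\]
\end{defn}

\subsection{Shadows}

For $u\in E_1$, let $I(u)$ be the shortest subpath $C$ beginning with $u$ such that $|C_2|=\omega(C_1)$. For $v\in E_2$, let $I(v)$ be the shortest subpath $C$ ending with $v$ such that $|C_1|=\omega(C_2)$. If there is no such subpath, take all of $E$. An edge $e$ of value zero has $I(e)=\{e\}$. Definition \ref{def:compatible} now reads
\begin{equation}\label{eq:compatible}
v\notin I(u)\quad\text{or}\quad u\notin I(v)\qquad\text{for all }u\in E_1,\ v\in E_2.
\end{equation}
The \emph{shadows} of $S_2$ and $S_1$ are
\[
\sh(S_2)=\bigcup_{v\in S_2}I(v)_1
\qquad\text{and}\qquad
\sh(S_1)=\bigcup_{u\in S_1}I(u)_2.
\]
A compatible grading is \emph{vertically shadowed} if $S_1\subseteq\sh(S_2)$, and \emph{horizontally shadowed} if $S_2\subseteq\sh(S_1)$.

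\begin{defn}[\cite{BLM1}]\label{def:tight}
Let $(a,b)\in\N^2$ be coprime, let $k\geq1$, and suppose that
\begin{equation}\label{eq:mn}
m\geq ka,\qquad n\geq kb,\qquad an-bm=\epsilon\in\{1,-1\}.
\end{equation}
A grading with $\omega(E_2)=ka$ and $\omega(E_1)=kb$ is \emph{tight} if it is vertically shadowed and $\epsilon=1$, or if it is horizontally shadowed and $\epsilon=-1$.
\end{defn}

The function $M_\epsilon$ of \cite{BLM1} is a choice of such a pair $(m,n)$ for each $(ka,kb)$.

\begin{lem}\label{lem:nest}
Suppose that $\omega(E_2)\leq m$. Then $|I(v)_1|=\omega(I(v)_2)$ for every $v\in E_2$, and any two of the subpaths $I(v)$ are nested or disjoint. Hence every union $K$ of such subpaths satisfies $|K_1|=\omega(K_2)$. In particular, $|\sh(S_2)|=\omega(E_2)$.
\end{lem}

\begin{proof}
Walk backward from $v$, adding $\omega(e)$ at each vertical edge $e$ and subtracting $1$ at each horizontal edge. The total starts at $\omega(v)\geq0$, drops by at most one at each step, and equals $\omega(E_2)-m\leq0$ after a full turn. It therefore reaches zero. If this first happens at $e$, then $I(v)=\arc{ev}$ and all earlier totals are positive.

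Let $v'\neq v$ be a vertical edge of $I(v)$. The total over $\arc{ev'}$ is the negative of an earlier total. So the walk from $v'$ reaches zero within $\arc{ev'}$, and $I(v')\subseteq I(v)$. When two subpaths of a cycle meet, one contains the last edge of the other. Thus the subpaths $I(v)$ are nested or disjoint, and any union of them is the disjoint union of its maximal members. For the last claim, take the union over $v\in S_2$.
\end{proof}

\begin{lem}\label{lem:slope}
Let $\omega$ be a nonzero grading with $p=\omega(E_2)\leq m$ and $q=\omega(E_1)\leq n$. If $\omega$ is vertically shadowed, then $mq<np$. If it is horizontally shadowed, then $mq>np$.
\end{lem}

\begin{proof}
The second claim is the mirror of the first, so let $\omega$ be vertically shadowed. Let $I=I(v)$ be maximal among the subpaths $I(v)$ with $v\in S_2$. It begins with a horizontal edge, since only such edges lower the total in the preceding proof.

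For each $u\in I_1$, condition \eqref{eq:compatible} gives $v\notin I(u)$, and so $I(u)\subseteq I\setminus\{v\}$. The union $K$ of these $I(u)$ has $K_1=I_1$ and $K_2\subseteq I_2\setminus\{v\}$. The mirror of Lemma \ref{lem:nest} gives $\omega(I_1)=|K_2|\leq|I_2|-1$. By Lemmas \ref{lem:path} and \ref{lem:nest},
\[
m\,\omega(I_1)\leq m(|I_2|-1)<n|I_1|=n\,\omega(I_2).
\]
The maximal subpaths $I$ are disjoint, and they cover the nonempty set $S_1\cup S_2$ because $\omega$ is vertically shadowed. Summing over them gives $mq<np$.
\end{proof}

\section{The first main theorem}\label{sec:first}

Let $A=\bigoplus_d A_d$ be the polynomial algebra over $\Bbbk$ in variables $p_{i,j}$ of degree $j$, for $i=1,2$ and $j\geq1$. Put $p_{1,0}=p_{2,0}=1$. We work in the complete algebra $\prod_{d\geq0}A_d[x^{\pm1},y^{\pm1}]$. Set
\[
P_1=\sum_{j\geq0}p_{1,j}x^j,\qquad P_2=\sum_{j\geq0}p_{2,j}y^j,\qquad
\wt(\omega)=\prod_{v\in E_2}p_{1,\omega(v)}\prod_{u\in E_1}p_{2,\omega(u)}.
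\]
For coprime $(a,b)\in\N^2$ and $f\in1+x^ay^b\prod_{d\geq1}A_d[x^ay^b]$, define a continuous $A$-algebra automorphism by
\[
T_{(a,b),f}(x^iy^j)=x^iy^jf^{aj-bi}.
\]
Write $T_1=T_{(1,0),P_1}$ and $T_2=T_{(0,1),P_2}$. Products of automorphisms are compositions. The wall-functions $f_{(a,b)}$ are defined by the unique factorization
\begin{equation}\label{eq:factor}
T_1T_2=\prod_{b/a\ \text{decreasing}}T_{(a,b),f_{(a,b)}}
\end{equation}
over coprime $(a,b)\in\N^2$, in which only finitely many factors are nontrivial up to any given degree (\cite{KS}, \cite[Theorem 1.3]{GPS}).

\begin{thm}\label{thm:first}
Let $(a,b)\in\N^2$ be coprime, let $k\geq1$, and let $m,n$ be any positive integers satisfying \eqref{eq:mn}. Then the coefficient of $x^{ka}y^{kb}$ in $f_{(a,b)}$ is $\sum_\omega\wt(\omega)$, summed over the tight gradings on $\calP(m,n)$ with $\omega(E_2)=ka$ and $\omega(E_1)=kb$.
\end{thm}

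Such $m$ and $n$ always exist: solve $an-bm=\pm1$ and add a large multiple of $(a,b)$. The paths $\calP(k,1)$ and $\calP(1,k)$ give $f_{(1,0)}=P_1$ and $f_{(0,1)}=P_2$. Setting $p_{i,j}=0$ for $j>\ell_i$ in \eqref{eq:factor} gives the rank-2 generalized cluster scattering diagrams.

\begin{cor}\label{cor:bounded}
If $P_1$ and $P_2$ are polynomials of degrees $\ell_1$ and $\ell_2$, the same formula holds with the sum restricted to gradings that are at most $\ell_1$ on $E_2$ and at most $\ell_2$ on $E_1$.
\end{cor}

\begin{exmp}
Take $(a,b)=(1,1)$ and $k=2$. The path $\calP(2,3)$ has edges $u_1v_1u_2v_2v_3$. Listed by their values on $(u_1,u_2;v_1,v_2,v_3)$, its tight gradings are
\[
(2,0;0,0,2),\quad(0,2;2,0,0),\quad(2,0;0,1,1),\quad(1,1;0,0,2).
\]
So $x^2y^2$ has coefficient $2p_{1,2}p_{2,2}+p_{1,1}^2p_{2,2}+p_{1,2}p_{2,1}^2$. For $P_1=(1+x)^2$ and $P_2=(1+y)^2$ this is $10$, in agreement with the known value $f_{(1,1)}=(1-xy)^{-4}$ \cite{GPS}.
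\end{exmp}

\section{Proof of the first main theorem}\label{sec:proof}

Fix $a,b,k,m,n,\epsilon$ as in \eqref{eq:mn}. Let $B$ be the subalgebra of elements with no negative powers of $x$ or $y$. In this section, $\equiv$ denotes congruence modulo the ideal $J=(x^{ka+1},y^{kb+1})$ of $B$.

Consider the gradings on $\calP(m,n)$ with $\omega(E_2)\leq ka$ and $\omega(E_1)\leq kb$. Lemmas \ref{lem:nest} and \ref{lem:slope} apply to all of them. Let $W$, $V$, and $H$ be the sums of
\[
\wt(\omega)\,x^{\omega(E_2)}y^{\omega(E_1)}
\]
over those that are compatible, vertically shadowed, and horizontally shadowed, respectively.

We let automorphisms act by $g*F=x^my^n\,g(x^{-m}y^{-n}F)$. This is a group action, and
\begin{equation}\label{eq:action}
T_{(c,d),h}^{\pm1}*x^py^q=x^py^q\,h^{\pm(c(q-n)-d(p-m))}.
\end{equation}
So the factors in \eqref{eq:factor}, their inverses, and convergent products of these all preserve $B$ and $J$.

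\subsection{Summing outside the shadow}

\begin{lem}\label{lem:free}
We have $T_2*V\equiv W\equiv T_1^{-1}*H$. Hence $T_1T_2*V\equiv H$.
\end{lem}

\begin{proof}
Fix the values of a grading on $E_2$, with sum $p\leq ka$. They determine the subpaths $I(v)$ and the set $\sh(S_2)$, which has $p$ elements by Lemma \ref{lem:nest}.

If $u\notin I(v)$, the pair $(u,v)$ satisfies \eqref{eq:compatible} automatically. If $u\in I(v)$, the condition on this pair in Definition \ref{def:compatible} involves only values on $\arc{uv}\subseteq I(v)$. Thus compatibility does not depend on the values on the $m-p$ horizontal edges outside $\sh(S_2)$.

Each compatible grading therefore arises uniquely from a vertically shadowed one by choosing these $m-p$ values freely. Summing over the choices multiplies its term by $P_2^{m-p}$. By \eqref{eq:action} we have $T_2*x^py^q=x^py^qP_2^{m-p}$, so $T_2*V\equiv W$. Since $T_1^{-1}*x^py^q=x^py^qP_1^{n-q}$, the mirror argument gives $T_1^{-1}*H\equiv W$.
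\end{proof}

\subsection{Comparing terms on the line}

Call $aq-bp$ the \emph{level} of $x^py^q$. Write $F_0$ for the part of $F\in B$ of level zero.

\begin{lem}\label{lem:level}
All terms of $V$ have level at most $0$, and all terms of $H$ have level at least $0$. If $\epsilon=1$ then $H_0=1$, and if $\epsilon=-1$ then $V_0=1$.
\end{lem}

\begin{proof}
For $0\leq p\leq ka$ and $0\leq q\leq kb$, put $\alpha=np-mq$ and $\beta=aq-bp$. Then $a\alpha+m\beta=\epsilon p$. If $\alpha$ and $\beta$ were both positive or both negative, we would get $p\geq a+m>ka$, which is false.

By Lemma \ref{lem:slope}, a nonconstant term of $V$ has $\alpha>0$ and hence $\beta\leq0$. Likewise, a nonconstant term of $H$ has $\alpha<0$ and hence $\beta\geq0$. Finally, a nonconstant monomial of level zero has $(p,q)=j(a,b)$ with $j\geq1$, so $\alpha=j\epsilon$. It cannot occur in $H$ if $\epsilon=1$, or in $V$ if $\epsilon=-1$.
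\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Put $f=f_{(a,b)}$ and $T=T_{(a,b),f}$. Write \eqref{eq:factor} as $T_1T_2=g_+Tg_-$, where $g_+$ and $g_-$ collect the factors of slope greater and less than $b/a$. Lemma \ref{lem:free} becomes
\begin{equation}\label{eq:key}
T*(g_-*V)\equiv g_+^{-1}*H.
\end{equation}
By \eqref{eq:action}, $g_-$ changes a monomial only by adding terms of strictly lower level, and $g_+^{-1}$ only by adding terms of strictly higher level. So Lemma \ref{lem:level} gives
\[
(g_-*V)_0=V_0\qquad\text{and}\qquad(g_+^{-1}*H)_0=H_0.
\]
The factor $T$ preserves levels, and it multiplies terms of level zero by $f^{bm-an}=f^{-\epsilon}$. The part of \eqref{eq:key} of level zero is therefore
\[
f^{-\epsilon}\,V_0\equiv H_0.
\]
By Lemma \ref{lem:level}, this says that $f\equiv V_0$ if $\epsilon=1$ and that $f\equiv H_0$ if $\epsilon=-1$. In each case, the coefficient of $x^{ka}y^{kb}$ on the right is the total weight of the tight gradings.
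\end{proof}

\begin{rem}
Suppose instead that $an-bm=d\neq0$, with $m\geq|d|ka$ and $n\geq kb$. The same proof gives $f^{-d}V_0\equiv H_0$, so shadowed gradings compute the coefficients of $f^{|d|}$. A formula of this kind for powers appears in \cite{BLM2}.
\end{rem}

\section{Scattering diagrams}\label{sec:sd}

\subsection{Cluster scattering diagrams in any rank}

Let $N=\Z^r$ have standard basis $e_1,\dots,e_r$, dual lattice $M$, and a nondegenerate skew-symmetric form $\{\,,\}\colon N\times N\to\Q$. For $\nu\in N_\Q$ put $\bar\nu=\{-,\nu\}\in M_\Q$. Choose $w_i\in M\cap\Q_{>0}\bar e_i$, and let $\frakm$ be the maximal ideal of $\Lambda=\Bbbk[[x^{w_1},\dots,x^{w_r}]]$. In \cite{BLM1} these data come from a skew-symmetrizable matrix.

A \emph{normal} is a primitive vector $\nu\in\N^r$. A \emph{$\nu$-function} is a series $f\in1+\frakm$ whose nonzero exponents are positive multiples of $\bar\nu$. It defines the automorphism
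\[
T_{\nu,f}(x^\mu)=x^\mu f^{\langle\nu,\mu\rangle}
\]
of $\Lambda$. Its \emph{order} is $\ord f=\sup\{k: f\in1+\frakm^k\}$. For each $k$, only finitely many normals admit a function of order less than $k$.

A \emph{wall} $(\frakd,f)$ consists of a rational polyhedral cone $\frakd$ spanning a hyperplane $\nu^\perp\subseteq M_\R$ and a $\nu$-function $f$. It is \emph{outgoing} if $\bar\nu\notin\frakd$. A \emph{scattering diagram} is a collection of walls, only finitely many of which have order below any given bound.

A path crossing a wall from the side $\nu>0$ to the side $\nu<0$ picks up $T_{\nu,f}$, and it picks up the inverse in the other direction. Later crossings are composed on the left. A diagram is \emph{consistent} if these path-ordered products depend only on the endpoints. Two diagrams are \emph{equivalent} if they have the same path-ordered products.

Fix series $P_i(t)=1+\sum_{j\geq1}p_{i,j}t^j$ with $p_{i,j}\in\Bbbk$, and let
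\[
\frakD_{\mathrm{in}}=\{(e_i^\perp,P_i(x^{w_i})):1\leq i\leq r\}.
\]
By \cite{GS,KSwcs,GHKK}, there is a consistent diagram $\frakD$, unique up to equivalence, obtained from $\frakD_{\mathrm{in}}$ by adding outgoing walls. When the $P_i$ are polynomials, $\frakD$ is by definition the \emph{generalized cluster scattering diagram} \cite{Mou,CKM}.

A point $\theta\in\nu^\perp$ is \emph{general} if it lies on no other rational hyperplane. Let $f_{\frakD}(\theta)$ be the product of the functions of the walls containing $\theta$. Two diagrams are equivalent if these products agree at all general points \cite[Lemma 1.9]{GHKK}.

\subsection{Consistency at a joint}

Let $G_k$ be the group of continuous automorphisms of $\Lambda$ that send every monomial $x^\mu$ into $x^\mu(1+\frakm^k)$. Then $G_k$ is normal in $G_1$, and it is central modulo $G_{k+1}$.

Suppose that $g=\prod_\nu T_{\nu,f_\nu}$ and $g'=\prod_\nu T_{\nu,f'_\nu}$ are products over distinct normals, taken in the same order, with $\delta_\nu=f_\nu-f'_\nu\in\frakm^k$. The factors $T_{\nu,f_\nu/f'_\nu}$ lie in $G_k$, so
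\begin{equation}\label{eq:leading}
g(x^\mu)-g'(x^\mu)\equiv x^\mu\sum_\nu\langle\nu,\mu\rangle\,\delta_\nu\pmod{x^\mu\frakm^{k+1}}.
\end{equation}
Different normals involve different monomials, so these sums determine each $\delta_\nu$ modulo $\frakm^{k+1}$. By induction on $k$, such a product modulo $G_k$ determines its functions modulo $\frakm^k$.

By a \emph{plane} we mean a two-dimensional subspace $L\subseteq N_\Q$ on which the form is nonzero. The normals in $L$ are totally ordered by setting $\nu\prec\eta$ when $\{\nu,\eta\}>0$. We write $\prod^{\mathrm{inc}}$ and $\prod^{\mathrm{dec}}$ for products whose normals increase and decrease from left to right.

Let $\xi\in M_\R$ be a point whose annihilator in $N_\Q$ is a plane $L$, and keep only the walls of order at most $k$. Near $\xi$, each wall through $\xi$ has its normal $\eta$ in $L$ and consists of one or both of the halves $L^\perp\pm\R_{\geq0}\bar\eta$ of $\eta^\perp$. Put $f_\eta^\pm=f_\frakD(\xi\pm\varepsilon\bar\eta)$ for a small $\varepsilon>0$. For all but countably many $\varepsilon$, these points are general.

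Now travel around $L^\perp$ near $\xi$, from the side where the normals in $L$ are positive to the side where they are negative. Since $\langle\nu,\bar\eta\rangle>0$ for $\nu\prec\eta$, one route crosses the positive halves in decreasing order. The other crosses the negative halves in increasing order. Consistency gives
\begin{equation}\label{eq:joint}
\prod\nolimits_{\eta}^{\mathrm{inc}}T_{\eta,f_\eta^+}\equiv\prod\nolimits_{\eta}^{\mathrm{dec}}T_{\eta,f_\eta^-}\pmod{G_{k+1}}.
\end{equation}

\section{The second main theorem}\label{sec:second}

Call a series \emph{positive} if its coefficients lie in the semiring $\N[p_{i,j}]$ generated by the initial coefficients. The $p_{i,j}$ may be taken to be indeterminates.

\begin{thm}\label{thm:second}
The diagram $\frakD$ is equivalent to a diagram all of whose wall-functions are positive.
\end{thm}

\subsection{Exchanging two factors}

The following lemma is our only use of Theorem \ref{thm:first}. Its proof is a change of lattice, as in \cite[Appendix C]{GHKK}.

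\begin{lem}\label{lem:swap}
Let $\{\nu_1,\nu_2\}>0$, and let $f_i$ be a positive $\nu_i$-function for $i=1,2$. Then
\[
T_{\nu_1,f_1}T_{\nu_2,f_2}=T_{\nu_2,f_2}\Bigl(\prod\nolimits^{\mathrm{dec}}_{\nu_1\prec\nu\prec\nu_2}T_{\nu,h_\nu}\Bigr)T_{\nu_1,f_1},
\]
where $\nu$ runs over normals in the span of $\nu_1$ and $\nu_2$, and each $h_\nu$ is a positive $\nu$-function of order at least $\ord f_1+\ord f_2$.
\end{lem}

\begin{proof}
Put $c=\{\nu_1,\nu_2\}$, and introduce the fractional monomials $X=x^{\bar\nu_1/c}$ and $Y=x^{\bar\nu_2/c}$. Every monomial factors as
\[
x^\mu=X^{-\langle\nu_2,\mu\rangle}\,Y^{\langle\nu_1,\mu\rangle}\,x^{\mu_0},
\]
where $\mu_0\in M_\Q$ is annihilated by $\nu_1$ and $\nu_2$. In particular, $f_1$ is a power series in $X$ and $f_2$ is a power series in $Y$.

Substitute $X,Y,f_1,f_2$ for $x,y,P_1,P_2$ in \eqref{eq:factor}, and let every factor fix the monomials $x^{\mu_0}$. The factor $T_{(a,b),f}$ then multiplies $x^\mu$ by $f^{\langle a\nu_1+b\nu_2,\mu\rangle}$. It thus equals $T_{\nu,f^d}$, where $a\nu_1+b\nu_2=d\nu$ with $\nu$ a normal and $d\geq1$ an integer. For $a,b>0$, Theorem \ref{thm:first} writes $f_{(a,b)}-1$ as a sum of products of nonconstant terms of $f_1$ and $f_2$, and each product uses both series. So $h_\nu=f_{(a,b)}^{\,d}$ has the stated properties.
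\end{proof}

\subsection{Sorting a product}

Fix a plane $L$, and consider finite families of factors $T_s=T_{\nu_s,f_s}$ with $\nu_s\in L$ and $f_s$ positive. We need to record which members of a family contribute to each new factor.

\begin{lem}\label{lem:sort}
To each nonempty finite family $R$ and each normal $\nu\in L$ one can attach a positive $\nu$-function $F_\nu(R)$, of order at least $\sum_{s\in R}\ord f_s$, such that every finite family $S$ satisfies
\[
\prod\nolimits^{\mathrm{inc}}_{s\in S}T_s=\prod\nolimits^{\mathrm{dec}}_{\nu}T_{\nu,\Phi_\nu(S)},
\qquad\text{where}\qquad
\Phi_\nu(S)=\prod_{\emptyset\neq R\subseteq S}F_\nu(R).
\]
If all members of $R$ have the same normal, then $F_\nu(R)=1$, except that $F_{\nu_s}(\{s\})=f_s$.
\end{lem}

\begin{proof}
Work modulo $G_k$, discarding factors of order at least $k$. Start from the word on the left, and give $T_s$ the label $\{s\}$. Whenever two adjacent factors are in strictly increasing order, exchange them by Lemma \ref{lem:swap}. Label each new factor by the union of their two labels. Every factor that appears is positive, and a factor labeled $R$ has order at least $\sum_{s\in R}\ord f_s$.

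To see that the process stops, let $c_j$ count the pairs of factors, adjacent or not, that are in strictly increasing order and whose orders sum to $j$. Exchanging such a pair lowers $c_j$ by one. The new factors have order at least $j$, so they affect only the $c_i$ with $i>j$. Hence $(c_2,\dots,c_{2k})$ decreases lexicographically, and we reach a weakly decreasing word.

Merge the factors with equal normals by multiplying their functions. By \eqref{eq:leading}, the results for different $k$ are compatible, and they define the functions $\Phi_\nu(S)$. The formula in the statement then defines $F_\nu(R)$ by M\"obius inversion, and the last assertion follows.

It remains to identify $F_\nu(R)$. Given $S'\subseteq S$, delete throughout the process every factor whose label is not contained in $S'$. Each exchange either survives intact or becomes a step that changes nothing. What remains is therefore a sorting of $S'$. So, modulo $\frakm^k$, the function $\Phi_\nu(S')$ is the product of the final functions with normal $\nu$ and label contained in $S'$. By M\"obius inversion, $F_\nu(R)$ is congruent to the product of those labeled exactly $R$. As $k$ is arbitrary, $F_\nu(R)$ is positive and has the stated order.
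\end{proof}

\subsection{A positive representative}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We build a positive diagram $\frakD'$ and then show that it is equivalent to $\frakD$. It is convenient to take each support in $\frakD'$ to be open in its hyperplane. Passing to closures at the end changes nothing at general points.

\smallskip
\emph{Construction.} Start with $\frakD_{\mathrm{in}}$. Suppose that $R$ is a finite set of walls already constructed, that their normals span a plane $L$, and that their supports have nonempty intersection $\frakj_R$. Then $\frakj_R$ is an open cone in $L^\perp$. For each normal $\nu\in L$ with $F_\nu(R)\neq1$, add the wall
\begin{equation}\label{eq:newwall}
\bigl(\frakj_R-\R_{>0}\bar\nu,\ F_\nu(R)\bigr).
\end{equation}
Do this exactly once for every pair $(R,\nu)$ that ever arises.

Since $\nu^\perp=L^\perp\oplus\R\bar\nu$, the new support is open in $\nu^\perp$, and its closure is a rational polyhedral cone not containing $\bar\nu$. The new wall has larger order than each member of $R$. By induction, there are only finitely many walls below any given order. Thus $\frakD'$ is a positive diagram whose added walls are outgoing.

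\smallskip
\emph{The diagram $\frakD'$ satisfies \eqref{eq:joint}.} Take $\xi$, $L$, and $k$ as there, and let $S$ be the set of walls of $\frakD'$ of order at most $k$ that contain $\xi$. An initial wall with normal $\eta\in L$ contains the whole line $\xi+\R\bar\eta$. A wall \eqref{eq:newwall} with normal $\eta\in L$ either misses this line or meets it in an open half-line $\xi'-\R_{>0}\bar\eta$ with $\xi'\in\frakj_R$.

So the walls through $\xi+\varepsilon\bar\eta$ are the members of $S$ with normal $\eta$. The walls through $\xi-\varepsilon\bar\eta$ are these together with the walls \eqref{eq:newwall} of normal $\eta$ for which $\xi\in\frakj_R$, that is, $R\subseteq S$. Every subset of $S$ with at least two different normals spans $L$ and was used in the construction. Hence $f_{\frakD'}(\xi-\varepsilon\bar\eta)\equiv\Phi_\eta(S)$ modulo $\frakm^{k+1}$, and \eqref{eq:joint} is Lemma \ref{lem:sort}.

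\smallskip
\emph{Comparison.} We show by induction on $k$ that $f_\frakD\equiv f_{\frakD'}$ modulo $\frakm^k$ at all general points. This is clear for $k=1$. Assume it for $k$, and keep only the walls of order at most $k$.

Let $\theta\in\nu^\perp$ be general, and put $\theta_t=\theta+t\bar\nu$ for $t\geq0$. The point $\theta_t$ is general for all but countably many $t$. For these $t$, set
\[
\delta(t)=f_\frakD(\theta_t)-f_{\frakD'}(\theta_t)\in\frakm^k/\frakm^{k+1}.
\]
For large $t$ the point $\theta_t$ lies on no outgoing wall, so $\delta(t)=0$. The function $\delta$ can jump only at finitely many points $\xi=\theta_t$, each lying on a second rational hyperplane.

Let $L\subseteq N_\Q$ be the annihilator of such a point $\xi$, so that $\dim L\geq2$. An element of $L$ that annihilates $\bar\nu$ also annihilates $\theta$, and is therefore a multiple of $\nu$. Thus the functional $\{-,\nu\}$ on $L$ has kernel $\Q\nu$, and $L$ is a plane.

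Both diagrams satisfy \eqref{eq:joint} at $\xi$. By induction, the differences $\delta_\eta^\pm$ between their functions at $\xi\pm\varepsilon\bar\eta$ lie in $\frakm^k$. Applying \eqref{eq:leading} to each side of \eqref{eq:joint} gives $\delta^+_\nu\equiv\delta^-_\nu$ modulo $\frakm^{k+1}$. So $\delta$ does not jump at $\xi$. It follows that $\delta(0)=0$, which completes the induction and shows that $\frakD'$ is equivalent to $\frakD$.
\end{proof}

\section{Future directions}

The comparison in Section \ref{sec:proof} needs only two series that lie on opposite sides of a line and are related by $T_1T_2$. It would be interesting to find such a pair in a quantum torus, since this could give a quantum tight grading formula. One may also ask whether the functions $F_\nu(R)$ count gradings on some path when $R$ has more than two members.

\end{document}
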